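\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}

\begin{document}

\title{Counting ducks on the two-torus: a short proof of Schurov's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schurov proved that a generic slow-fast system on the two-torus, with a
connected contractible slow curve, has at most as many one-turn limit cycles as
fold points. Moreover, the largest number of such cycles is attained by canards,
on a sequence of intervals of the small parameter. We give a self-contained
proof that uses only barriers, compactness and the equation of variations. It
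needs no normal forms or invariant manifolds, and it does not require ordering
the bifurcations, so one of the original genericity conditions is dropped.
\end{abstract}

{\small 2020 Mathematics Subject Classification: 34E17, 34E15, 37G15.

Keywords: slow-fast systems, canards, limit cycles, Poincar\'e map, slow
divergence integral.}

\section{Introduction}
We study the slow-fast system
\begin{equation}\label{eq:main}
\begin{cases}
\dot x=f(x,y,\ep),\\
\dot y=\ep g(x,y,\ep),
\end{cases}
\end{equation}
with smooth $f,g$ and small $\ep>0$. In the plane, a typical trajectory drifts
along attracting arcs of the slow curve $M=\{f(x,y,0)=0\}$ and jumps at their
ends~\cite{MR}. Trajectories that follow a repelling arc over a distance
independent of $\ep$ are called \emph{ducks}, or \emph{canards}~\cite{BCDD}.
An attracting canard cycle in the plane normally requires a second parameter.

Guckenheimer and Ilyashenko~\cite{GI} found an example on the torus
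$\bbT^2=\bbR^2/2\pi\bbZ^2$ in which $\ep$ alone suffices. Schurov extended this
to generic systems, first with a convex slow curve~\cite{Sch} and then with any
number of folds~\cite{Sch2,Farm}. We give a short proof of the latter result.

The setting is that of~\cite{Farm}. The phase space is $\bbT^2$ and $g>0$, so
the phase curves are the graphs of solutions of
\begin{equation}\label{eq:F}
\ep\,\frac{dx}{dy}=F(x,y,\ep),\qquad F=f/g.
\end{equation}
Put $F_0=F(\cdot,\cdot,0)$ and $\lambda=\partial_xF_0$. We assume that $M$ is
connected, that $dF_0\ne0$ on $M$, and that $M$ lifts to a closed curve in the
square $\{|x|<\pi,\ |y|<\pi\}$. The \emph{folds} are the points of $M$ where
$\lambda=0$. We assume that $\partial_x^2F_0\ne0$ at each of them, and denote
their number by $2N$. Call the system \emph{nondegenerate} if, in addition,
\begin{enumerate}
\item[(A)] different folds have different $y$-coordinates;
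\item[(B)] $\int\lambda\,dy\ne0$ along each of the finitely many contours whose
duck jump contains a fold (see Definition~\ref{def:contour}).
\end{enumerate}
We check in section~\ref{sec:descr} that these conditions are open and dense.
A \emph{one-turn cycle} is a closed trajectory that goes once around the torus
in the $y$-direction.

\begin{theorem}[Schurov]\label{thm:main}
For every nondegenerate system there are an integer $k$, $1\le k\le N$, and
intervals accumulating at $\ep=0$ with the following properties.
\begin{enumerate}
\item For $\ep$ in these intervals there are exactly $2k$ limit cycles, $k$
attracting and $k$ repelling. All of them are hyperbolic one-turn cycles, and
all are canards.
\item The areas of their basins of attraction or repulsion have a positive
lower bound independent of $\ep$.
\item For every sufficiently small $\ep>0$ there are at most $2k$ one-turn
cycles.
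\end{enumerate}
\end{theorem}

\begin{theorem}[Schurov]\label{thm:sharp}
For every $N$, the equality $k=N$ holds on a nonempty open set of systems.
\end{theorem}

The only earlier proof known to us is outlined in~\cite{Farm}, with the
estimates supplied by~\cite{Sch,Sch2}; see~\cite{SS} for the same technique
applied to two-turn cycles. It uses Fenichel's invariant
curves~\cite{Fenichel}, two normal form theorems from~\cite{GI}, and a
distortion estimate for the rotations that follow the last jump. It then shows
that cycles are born and die in a fixed order, which needs a further genericity
condition~\cite[\S6]{Farm}.

From these works we keep the contours, their integrals (slow divergence
integrals, cf.~\cite{DR}), the neutral points, and the plan of proving
convexity and monotonicity properties of the Poincar\'e map. There are three
simplifications. The identity~\eqref{eq:key} controls both the rotations and
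the dependence on $\ep$. Convexity follows from dominated convergence, because
the integral for the second derivative concentrates at the duck jump. Finally,
$2k$ is defined as the upper limit of the number of one-turn cycles, and
maximality replaces the ordering of bifurcations. This gives the theorem in
full, although it does not give the recipe for computing $k$ that the ordering
provides.

Section~\ref{sec:descr} describes the limits of trajectories, and
section~\ref{sec:poincare} estimates the derivative of the Poincar\'e map.
Section~\ref{sec:shape} deduces Theorem~\ref{thm:main} from two lemmas, which
are proved in sections~\ref{sec:neutral} and~\ref{sec:motion}.
Section~\ref{sec:farm} contains the proof of Theorem~\ref{thm:sharp}.

\section{Description of the trajectories}\label{sec:descr}
We lift everything to the strip $x\in\bbR$, $|y|\le\pi$, with the $x$-axis
vertical and $y$ increasing to the right. A \emph{shift} is a translation of
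$x$ by a multiple of $2\pi$; objects are always counted up to shifts. Replacing
$x$ by $-x$ if necessary, we have $F_0<0$ in the disc bounded by $M$ and
$F_0>0$ outside it. Let $[\alpha,\beta]$ be the projection of $M$ to the
$y$-axis. At each level $y\in(\alpha,\beta)$ the function $F_0(\cdot,y)$ takes
both signs. Its zeros are called \emph{roots}. The folds cut $M$ into
\emph{attracting arcs} ($\lambda<0$) and \emph{repelling arcs} ($\lambda>0$),
which we regard as graphs of functions of $y$. By (A), there is just one arc of
each type near the level $\alpha$, and likewise near $\beta$.

A \emph{forward path} follows an attracting arc to its right end, a fold
$(p,s)$. If $s<\beta$, it moves vertically from $p$ to the next root $q$, in
the direction given by the sign of $F_0(\cdot,s)$ near $p$. Since
$F_0(\cdot,s)$ takes both signs, $q$ is not a shift of $p$. So $q$ is simple by
(A), and hence attracting. The path continues along the arc through $q$, and so
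on up to the level $\beta$. Reversing time, we obtain \emph{backward paths},
which follow repelling arcs to the level $\alpha$.

\begin{definition}\label{def:contour}
A \emph{contour} is a function $z$ on $(\alpha,\beta)$ that is a backward path
on $(\alpha,t)$ and a forward path on $(t,\beta)$, for some
$t=t(z)\in[\alpha,\beta]$. Values at discontinuities are ignored. If
$\alpha<t<\beta$, we require that $F_0(\cdot,t)$ does not change sign on the
closed vertical segment from $z(t-0)$ to $z(t+0)$, called the \emph{duck jump}.
Put
\[
\Phi_z(y)=\int_{[-\pi,y]\cap(\alpha,\beta)}\lambda(z(s),s)\,ds,
\qquad I(z)=\Phi_z(\pi).
\]
The contour is \emph{neutral} if $I(z)=0$.
\end{definition}

The function $\Phi_z$ strictly increases on $[\alpha,t]$, strictly decreases on
$[t,\beta]$, and is constant on $[-\pi,\alpha]$ and on $[\beta,\pi]$. In
particular,
\begin{equation}\label{eq:sign}
I(z)\ge0\ \Rightarrow\ t(z)>\alpha,\qquad
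I(z)\le0\ \Rightarrow\ t(z)<\beta.
\end{equation}

A \emph{gap} is a vertical segment that joins two simple roots and contains no
other root. One end is repelling and the other is attracting, so a gap is the
duck jump of exactly one contour. Conversely, a duck jump without folds is a
gap. Thus (B) says that \emph{the duck jump of every neutral contour is a gap}.

Condition (A) is clearly open and dense. Given (A), finitely many contours have
a fold on the duck jump. They and their integrals vary continuously under
$C^2$-small perturbations, so (B) is open. Multiplying $F$ by $e^{\mu\lambda}$
preserves the contours and replaces $\lambda$ on $M$ by
$\lambda e^{\mu\lambda}$. Every $I(z)$ is then strictly increasing in $\mu$, so
(B) fails for only finitely many $\mu$. Hence (B) is dense.

From now on, a \emph{sequence of solutions} $x_n$ consists of solutions
of~\eqref{eq:F} with $\ep=\ep_n\to0^+$. We write $x_n\to z$ for locally uniform
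convergence on $(\alpha,\beta)$ minus a finite set. The letters $C,\kappa$
denote various positive constants independent of $n$ and $\ep$.

\begin{lemma}\label{lem:limit}
After shifts, every sequence of solutions has a subsequence converging to a
contour. No shifts are needed if the sequence is bounded at some level in
$(\alpha,\beta)$. Solutions through a fixed interior point of a gap converge to
the contour of that gap.
\end{lemma}

\begin{proof}
A compact smooth graph $x=b(y)$ disjoint from $M$ is a \emph{barrier}: for
small $\ep$, solutions cross it only in the direction of the sign of $F_0$,
because their slope there is of order $1/\ep$. Near any level in
$(\alpha,\beta)$ there are horizontal barriers of both directions, together
with their shifts. So a sequence bounded at one such level is locally uniformly
bounded on $(\alpha,\beta)$.

We first prove a classical fact (cf.~\cite{MR}).

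\smallskip\noindent
$(*)$ \emph{If $x_n(y_0)$ stays in a compact subset of the basin of an
attracting root $a(y_0)$ of the equation $\dot x=F_0(x,y_0)$, then on
$(y_0,\beta)$ the sequence converges to the forward path starting at that
root.}

\smallskip
In the fast time $(y-y_0)/\ep_n$, equation~\eqref{eq:F} tends to
$\dot x=F_0(x,y_0)$. So $x_n$ enters any given tube $|x-a(y)|\le\eta$ at a
level $y_0+O(\ep_n)$. Over a compact part of the arc, the sides of a thin tube
are inward barriers. Hence $x_n\to a$ up to the end $(p,s)$ of the arc. If
$s<\beta$, let $q$ be the root where the path lands, say $q>p$. Choose a small
$\eta$, and then a small $\delta$. Over $|y-s|\le\delta$ the lines $x=p-\eta$
and $x=q+\eta$ are inward barriers, and $x_n(s-\delta)$ lies between them for
large $n$. At each level in $(s,s+\delta)$ the only root between them is the
continuation of $q$, and it attracts the whole segment. So the argument
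restarts from any such level. Finitely many repetitions prove $(*)$. Together
with its time reversal, $(*)$ gives the last assertion of the lemma.

Now shift the $x_n$ so that they are locally bounded. Pass to a subsequence
converging on a countable dense set $Y\subset(\alpha,\beta)$ of levels without
folds. Let $t$ be the infimum of the $y\in Y$ at which the limit is not a
repelling root, with $t=\beta$ if there are none. At all such levels $(*)$
applies, so $x_n$ converges to a forward path on $(t,\beta)$. At the levels
$y\in Y$ with $y<t$ the time reversal of $(*)$ applies, so $x_n$ converges to a
backward path on $(\alpha,t)$. Finally, if $F_0(\cdot,t)$ took both signs
between $z(t-0)$ and $z(t+0)$, then $x_n$ would cross a horizontal barrier in
the forbidden direction.
\end{proof}

\section{Poincar\'e map}\label{sec:poincare}
Let $P_\ep\colon\bbR\to\bbR$ be the lifted Poincar\'e map, which takes
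$u=x(-\pi)$ to $x(\pi)$. Along a solution, the equation of variations gives
\begin{equation}\label{eq:X}
X(y):=\frac{\partial x(y)}{\partial u}=e^{\Phi(y)/\ep},\qquad
\Phi(y):=\int_{-\pi}^yF_x(x(s),s,\ep)\,ds,
\end{equation}
and $P'_\ep(u)=X(\pi)$. Since $dF/dy=F_xF/\ep+F_y$ and $dX/dy=F_xX/\ep$, we have
\begin{equation}\label{eq:key}
\frac{d}{dy}\,\frac FX=\frac{F_y}{X}.
\end{equation}

\begin{lemma}\label{lem:Phi}
If $x_n\to z$, then the corresponding functions $\Phi_n$ tend to $\Phi_z$
uniformly on $[-\pi,\pi]$. In particular,
$\ep_n\log P'_{\ep_n}(x_n(-\pi))\to I(z)$.
\end{lemma}

\begin{proof}
On $(\alpha,\beta)$, apply bounded convergence to the integrand. Over a compact
interval disjoint from $[\alpha,\beta]$ we have $F\ge\kappa$, so
by~\eqref{eq:key} the derivative of $\log(F/X)$ is the bounded function
$F_y/F$. Hence $\Phi=\ep\log X$ changes by $O(\ep)$ there. Small neighborhoods
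of $\alpha$ and $\beta$ contribute arbitrarily little, because $|F_x|\le C$.
\end{proof}

The next lemma is a form of the distance estimates of~\cite[\S6]{Farm}.

\begin{lemma}\label{lem:dist}
Let $x_n\to z$ and $\tilde x_n\to\tilde z$ be distinct solutions with the same
$\ep_n$, and put $\ell_n=\ep_n\log|\tilde x_n-x_n|$. Then $\ell_n\le o(1)$ and
$|\ell_n'|\le C$. If $z=\tilde z$ on the (possibly empty) set
$(y_1,y_2)\cap(\alpha,\beta)$, then
\[
\ell_n(y_2)-\ell_n(y_1)\to\Phi_z(y_2)-\Phi_z(y_1).
\]
\end{lemma}

\begin{proof}
The difference $\tilde x_n-x_n$ is uniformly bounded, since $\tilde x_n$ cannot
cross the shifts of $x_n$. The derivative $\ell'_n$ is a difference quotient of
$F$ in $x$, so it is bounded too. By the mean value theorem for the transition
map from $y_1$ to $y_2$, the increment of $\ell_n$ equals $\Phi(y_2)-\Phi(y_1)$
for some solution between $x_n$ and $\tilde x_n$. Every limit contour of these
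solutions lies between $z$ and $\tilde z$. Lemmas~\ref{lem:limit}
and~\ref{lem:Phi} now give the limit.
\end{proof}

\section{Shape of the graph of $P_\ep$}\label{sec:shape}
The displacement $D_\ep(u)=P_\ep(u)-u$ is $2\pi$-periodic, and one-turn cycles
correspond to the points where $D_\ep\in2\pi\bbZ$. Since $P_\ep$ is increasing,
any two values of $D_\ep$ differ by less than $2\pi$. So all one-turn cycles
are zeros of the same function $D_\ep-2\pi j$. Also,
\begin{equation}\label{eq:infty}
\min_u D_\ep(u)\to+\infty\quad\text{as }\ep\to0^+.
\end{equation}
Indeed, a solution rises by at least $\kappa/\ep$ near $y=-\pi$. It never drops
by more than $2\pi$, because the line $x=\pi$ and its shifts are upward
barriers.

Call a point $u$, and the solution starting there, \emph{neutral} if
$P_\ep'(u)=1$. By Rolle's theorem there is a neutral solution between any two
lifted one-turn cycles. We need two facts about neutral points.

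\begin{lemma}\label{lem:neutral}
For small $\ep$ there are at most $2N$ neutral points per period, and
$P''_\ep\ne0$ at each of them. The area between two distinct neutral solutions
has a positive lower bound independent of $\ep$.
\end{lemma}

\begin{lemma}\label{lem:motion}
For small $\ep$ we have $\partial_\ep P_\ep<0$ at every neutral point.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Rolle's theorem and Lemma~\ref{lem:neutral}, for small $\ep$ there are at
most $2N$ one-turn cycles. Let $m\le 2N$ be the upper limit of their number as
$\ep\to0^+$. This number is at most $m$ for all small $\ep$, and it equals $m$
for some arbitrarily small $\ep$.

\smallskip\emph{Step 1: one attracting canard.}
We close up a trajectory as in~\cite[\S2]{Farm}. Take a gap so close to the
level $\alpha$ that its contour has $I<0$, and fix an interior point of it. The
displacement of the solution through this point is continuous in $\ep$.
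By~\eqref{eq:infty} it belongs to $2\pi\bbZ$ for a sequence $\ep_n\to0$. The
resulting cycles converge to a contour with $t>\alpha$. By Lemma~\ref{lem:Phi}
they are hyperbolic and attracting for large $n$.

A periodic function that changes sign downwards also changes sign upwards. The
zero where it does so is simple, because by Lemma~\ref{lem:neutral} every
multiple zero is a strict extremum. So there is a hyperbolic repelling cycle as
well, and $m\ge2$.

\smallskip\emph{Step 2: $m$ hyperbolic cycles.}
We choose $\ep_n\to0$ with exactly $m$ one-turn cycles, all hyperbolic. If
$m=2$, we keep the sequence from Step~1. If $m>2$, we split the semistable
cycles, as in Duff's theory of rotated fields~\cite{Duff}. Take a small $\ep$
for which $D_\ep-2\pi j$ has $m$ zeros per period. Let $h$ of them be simple,
$h_+$ be minima and $h_-$ be maxima. By Lemmas~\ref{lem:neutral}
and~\ref{lem:motion}, a slight increase of $\ep$ gives at least $h+2h_+$ simple
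zeros, and a slight decrease gives at least $h+2h_-$. The mean of these two
numbers is $m$. So one of the two changes gives $m$ simple zeros, and by
maximality there are no others.

Attracting and repelling cycles alternate, so $m=2k$ with $1\le k\le N$. This
proves assertion~3. For $\ep=\ep_n$ there are no other closed trajectories,
since an orientation-preserving circle homeomorphism with a fixed point has
only fixed periodic points.

\smallskip\emph{Step 3: all these cycles are canards.}
Pass to a subsequence along which each of the $2k$ cycles converges to a
contour. We claim that all these contours have $t>\alpha$. For repelling cycles
this follows from Lemma~\ref{lem:Phi} and~\eqref{eq:sign}. If $k=1$, the
attracting cycle was treated in Step~1.

If $k\ge2$, take any two distinct attracting cycles $x_n\to z$ and
$\tilde x_n\to\tilde z$. By~\eqref{eq:sign}, both contours have $t<\beta$. So
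after a shift they follow the same attracting arc near $\beta$, and
Lemma~\ref{lem:dist} gives $\ell_n(\pi)\le-\kappa$ for large $n$. The cycles
have equal displacements, so $\ell_n(-\pi)=\ell_n(\pi)$. By the same lemma,
$\ell_n(\alpha)\le-\kappa+o(1)$, and then $\ell_n\le-\kappa/2$ on a fixed
neighborhood of $\alpha$. Thus $z=\tilde z$ near $\alpha$. Between $x_n$ and
$\tilde x_n$ lies a neutral solution. A limit contour of these solutions is
neutral, so by~\eqref{eq:sign} it follows a repelling arc near $\alpha$. It
coincides with $z$ there, so $t(z)>\alpha$, as claimed.

Consequently, over a fixed interval $[\alpha+\delta,\alpha+2\delta]$, all the
cycles converge uniformly to the repelling arc issuing from the leftmost fold.
By hyperbolicity, on a small interval around $\ep_n$ there are still exactly
$2k$ cycles, of the same types and within $1/n$ of those for $\ep_n$. These
intervals satisfy assertion~1.

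\smallskip\emph{Step 4: basins.}
The basin of a cycle is the open annulus between its two neighbors (which are
shifts of each other if $k=1$). A neutral solution separates the cycle from
each neighbor. So the basin contains the region between two distinct neutral
solutions, and Lemma~\ref{lem:neutral} gives assertion~2.
\end{proof}

\section{Neutral points}\label{sec:neutral}
To prove Lemma~\ref{lem:neutral}, we count the neutral contours and show that
each accounts for at most one neutral point.

\begin{lemma}\label{lem:count}
There are at most $2N$ neutral contours.
\end{lemma}

\begin{proof}
By (B), it suffices to count the zeros of $I$ as a function on gaps. A gap with
repelling end $r(y)$ and attracting end $a(y)$ can be slid left and right until
it meets a fold. Along the resulting family,
\[
dI/dy=\lambda(r(y),y)-\lambda(a(y),y)>0.
\]

Consider a fold at a level $s<\beta$ where two arcs $a$ and $r$ end. Of the two
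neighboring arcs at this level, one is repelling and one is attracting; call
them $\hat r$ and $\hat a$. Just to the left of $s$, the four arcs come in the
order $\hat r,a,r,\hat a$, upwards or downwards. So four families of gaps meet
this fold: $\hat ra$, $ar$ and $r\hat a$ from the left, and $\hat r\hat a$ from
the right. The forward path along $a$ lands on $\hat a$, so $I$ has the same
limit at $s$ on $\hat ra$ and on $\hat r\hat a$. Join these two families, and
leave the other two ends free. Treat the folds at levels $s>\alpha$ where two
arcs begin in the same way, with time reversed. Each of the two extreme folds
is met by two families, and we leave their ends free.

There are two free ends per fold, hence $4N$ free ends and $2N$ chains of
families. Each chain is parametrized by an interval of values of $y$, and $I$
strictly increases along it. So each chain contains at most one zero of $I$.
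\end{proof}

\begin{lemma}\label{lem:convex}
If $x_n\to z$ and the duck jump of $z$ is a gap, then
$P''_{\ep_n}(x_n(-\pi))\ne0$ for large $n$.
\end{lemma}

\begin{proof}
Let the gap lie at the level $t$, with repelling end $r$ and attracting end
$a$. Fix $w$ strictly between $r$ and $a$, and choose $t_n\to t$ with
$x_n(t_n)=w$. Put $y=t_n+\ep_n\tau$ and $Y_n(\tau)=X(y)/X(t_n)$.
Differentiating~\eqref{eq:X} in $u$ gives the standard formula
(cf.~\cite{Lloyd})
\begin{equation}\label{eq:second}
\frac{P''_{\ep_n}}{P'_{\ep_n}}
=\frac1{\ep_n}\int_{-\pi}^{\pi}F_{xx}X\,dy
=X(t_n)\int F_{xx}Y_n\,d\tau .
\end{equation}
Let $\xi(\tau)$ solve $\dot\xi=F_0(\xi,t)$ with $\xi(0)=w$; it runs from $r$ to
$a$. On bounded intervals of $\tau$, the solution $x_n$ tends to $\xi$. Also
$Y_n$ tends to $\dot\xi/\dot\xi(0)$, which is the solution of
$\dot Y=\lambda(\xi,t)Y$ with $Y(0)=1$.

We claim that $Y_n(\tau)\le Ce^{-\kappa|\tau|}$. Choose a box $|x-a|\le\eta$,
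$|y-t|\le\delta$ in which $F_x\le-\kappa$ for small $\ep$, and whose horizontal
sides are inward barriers. Choose $T>0$ with $|\xi(T)-a|<\eta$. For large $n$,
the solution $x_n$ stays in this box from $\tau=T$ until $y=t+\delta$. Since
$\dot Y_n=F_xY_n$, the claim holds for $t_n\le y\le t+\delta$. A box around $r$
gives it for $t-\delta\le y\le t_n$. Finally, $t$ is the unique maximum point
of $\Phi_z$. So for $|y-t|\ge\delta$, Lemma~\ref{lem:Phi} gives
$Y_n\le e^{-\kappa/\ep_n}$. This suffices, because $|\tau|\le2\pi/\ep_n$.

By dominated convergence, the last integral in~\eqref{eq:second} tends to
\[
\frac1{\dot\xi(0)}\int_{-\infty}^{\infty}
\partial_x\lambda(\xi,t)\,\dot\xi\,d\tau
=\frac{\lambda(a,t)-\lambda(r,t)}{F_0(w,t)}\ne0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:neutral}]
By Lemmas~\ref{lem:limit} and~\ref{lem:Phi}, every sequence of neutral
solutions has, after shifts, a subsequence converging to a neutral contour. By
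(B), Lemma~\ref{lem:convex} applies to it. Hence $P''_\ep\ne0$ at all neutral
points for small $\ep$.

Next, neutral solutions $x_n<\tilde x_n$ with the same $\ep_n$ cannot converge
to the same contour. Otherwise Rolle's theorem for $P'_{\ep_n}$ would give
solutions between them with $P''_{\ep_n}=0$. These would converge to that
contour too, contrary to Lemma~\ref{lem:convex}.

If there were $2N+1$ neutral points per period for arbitrarily small $\ep$,
then by Lemma~\ref{lem:count} two of the solutions would have the same limit,
after shifts and along a subsequence. The same would hold for two neutral
solutions enclosing an area that tends to zero. So neither is possible.
\end{proof}

\section{Motion of neutral points}\label{sec:motion}
\begin{proof}[Proof of Lemma~\ref{lem:motion}]
For fixed $u$, the derivative $W=\partial x/\partial\ep$ satisfies
$\ep W'=F_xW+F_\ep-F/\ep$ and $W(-\pi)=0$, where
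$F_\ep=\partial F/\partial\ep$. Thus $-\ep^2(W/X)'=(F-\ep F_\ep)/X$.
By~\eqref{eq:key}, $(\psi F/X)'=(\psi'F+\psi F_y)/X$ for any smooth function
$\psi(y)$. If $\psi(\pm\pi)=0$, adding these equalities and integrating gives
\begin{equation}\label{eq:motion}
-\ep^2\,\frac{\partial_\ep P_\ep}{P'_\ep}=\int_{-\pi}^{\pi}\frac HX\,dy,
\qquad H=F-\ep F_\ep+\psi'F+\psi F_y .
\end{equation}

Choose $\psi$ with $\psi(\alpha)<0<\psi(\beta)$. On the set
$\{y\notin(\alpha,\beta)\}$, which is compact up to shifts, $F_0$ is
nonnegative and vanishes only at the two extreme folds. At both of them
$\psi\,\partial_yF_0>0$, since $F_0$ is negative inside the disc. After
multiplying $\psi$ by a small positive constant, we therefore have $H>0$ on
this set at $\ep=0$. By continuity there is $\delta>0$ such that $H\ge\kappa$
for $y\notin[\alpha+\delta,\beta-\delta]$ and small $\ep$.

Suppose that the lemma fails along a sequence of neutral solutions. We may
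assume that they converge to a neutral contour $z$. Then $\Phi_z>0$ on
$(\alpha,\beta)$. By Lemma~\ref{lem:Phi}, the interval
$[\alpha+\delta,\beta-\delta]$ contributes $O(e^{-\kappa/\ep_n})$ to the
integral in~\eqref{eq:motion}. Elsewhere the integrand is positive. On
$[-\pi,-\pi+\ep_n]$ we have $X\le C$, so this interval contributes at least
$\kappa\ep_n$. Hence the integral is positive for large $n$, a contradiction.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Duck farm}\label{sec:farm}
The idea of this example, a staircase with steps of decreasing size, comes
from~\cite[\S7]{Farm}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $N=1$ there is nothing to prove. For $N\ge2$, choose levels
\[
\alpha=\alpha_1<\dots<\alpha_N<0<\beta_N<\dots<\beta_1=\beta .
\]
Let $M$ bound a comb with $N$ teeth pointing left, with arcs
$a_1<r_1<\dots<a_N<r_N$ over $y=0$. The attracting arc $a_i$ and the repelling
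arc $r_i$ begin at a fold at the level $\alpha_i$. For $i\ge2$ the arcs
$r_{i-1}$ and $a_i$ end at a fold at the level $\beta_i$, while $a_1$ and $r_N$
end at the level $\beta_1$. For $i\ge2$, a backward path passes from $r_i$ to
$r_{i-1}$ at $\alpha_i$, and a forward path passes from $a_i$ to $a_{i-1}$ at
$\beta_i$.

Let $U_i$ be the integral of $|\lambda|$ over $(\alpha,\alpha_i)$ along the
backward path from $r_N$. Let $V_i$ be its integral over $(\beta_i,\beta)$
along the forward path from $a_N$. Multiplying $F$ by a positive function of
$y$ rescales the integrals between consecutive chosen levels independently. So
we can arrange that
\[
0=U_1<V_2<U_2<\dots<V_N<U_N,
\]
and that the integrals of $|\lambda|$ along each $r_i$ over $(\alpha_N,0)$, and
along each $a_i$ over $(0,\beta_N)$, exceed $U_N$. These conditions are open,
so they hold on a nonempty open set of nondegenerate systems.

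Fix points $w_0<\dots<w_{2N-1}$ inside consecutive gaps at the level $0$, with
$w_0<a_1(0)<w_1$. Let $d_j$ be the displacement of the solution through $w_j$.
Apply Lemma~\ref{lem:dist} to the solutions through $w_{2i-2}$ and $w_{2i-1}$.
Their contours coincide on $(0,\beta)$, so $\lim\ell_n(\pi)<-U_N$. They differ
throughout $(\alpha_i,0)$, so $\ell_n(\alpha_i)\to0$ by the bound on $\ell_n'$.
They coincide on $(\alpha,\alpha_i)$, so $\ell_n(-\pi)\to-U_i$. This, and the
same argument for $w_{2i-1}$ and $w_{2i}$ with time reversed, gives
\begin{align*}
d_{2i-1}-d_{2i-2}&=-e^{-(U_i+o(1))/\ep}&&(1\le i\le N),\\
d_{2i}-d_{2i-1}&=e^{-(V_{i+1}+o(1))/\ep}&&(1\le i<N).
\end{align*}
For small $\ep$, the successive differences alternate in sign and decrease in
size. So $d=(d_{2N-2}+d_{2N-1})/2$ lies below every $d_j$ with even $j$ and
above every $d_j$ with odd $j$. Hence $D_\ep-d$ changes sign at least $2N$
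times per period. By~\eqref{eq:infty} and continuity, $d\in2\pi\bbZ$ for some
arbitrarily small $\ep$. For these $\ep$ there are at least $2N$ one-turn
cycles, and assertion~3 of Theorem~\ref{thm:main} gives $k=N$.
\end{proof}

\end{document}
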